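\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\def\N{\mathbf{N}}
\def\Z{\mathbf{Z}}
\def\T{\mathbf{T}}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\a{\alpha}
\def\cN{\mathcal{N}}

\title{On critical densities for the growth of infinite sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\subseteq\N$ have lower density greater than $1/3$ or upper density greater than $1/2$. We prove that $A$ contains a sumset $B+C$ such that, for infinitely many $N$, both $B$ and $C$ have at least $c\log N$ elements up to $N$. Below these densities no rate of growth can be guaranteed. For the sumsets $\{b+b'+t : b,b'\in B,\ b\ne b'\}$ we show that the critical densities are $1/2$ and $2/3$, and that bounded gaps guarantee no rate. This answers questions of Moreira and Versteegen.
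\end{abstract}

\maketitle

\section{Introduction.}

Erd\H{o}s conjectured that every set of natural numbers of positive density contains the sum of two infinite sets. This is now a theorem, and we study how large the summands can be.

For $A\subseteq\Z$ let $A(N)$ be the number of elements of $A$ in $[1,N]$. Put
\[
\underline d(A)=\liminf_{N\to\infty}\frac{A(N)}N,\qquad
\overline d(A)=\limsup_{N\to\infty}\frac{A(N)}N,
\]
\[
\overline\delta(A)=\limsup_{N\to\infty}\frac1{\log N}\sum_{n\in A,\ 1\le n\le N}\frac1n .
\]
These are the lower, upper and upper logarithmic densities, and $\underline d\le\overline\delta\le\overline d$. If $\underline d=\overline d$, the common value is the natural density. An infinite subset of $\N$ with bounded gaps is called \emph{syndetic}. We write $B\oplus B=\{b+b':b,b'\in B,\ b\neq b'\}$.

\begin{theorem}[Moreira, Richter and Robertson \cite{MRR}]\label{t:MRR}
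If $A\subseteq\N$ and $\overline d(A)>0$, then $B+C\subseteq A$ for some infinite sets $B,C\subseteq\N$.
\end{theorem}

A shorter ergodic proof was found by Host \cite{Ho}. Kra, Moreira, Richter and Robertson \cite{KMRR1} showed that $A$ even contains $B\oplus B+t$ for an infinite $B$ and an integer $t$. Kousek and Radi\'c \cite{KR} proved that $A$ contains an infinite unrestricted sumset $B+B+t$ if $\underline d(A)>1/2$ or $\overline d(A)>2/3$, and that these two constants are sharp for that pattern.

None of these theorems bounds $B(N)$ from below. By a \emph{rate} we mean a function $H:[1,\infty)\to(0,\infty)$ tending to infinity. It was asked in \cite[Question 4.9]{KMRR2} whether a given positive lower density forces $B(N),C(N)\gg H(N)$ for all large $N$, for some rate $H$. The answer is negative even for sets of density one (see \cite[\S1]{MV} and the references there). So one can hope for such an estimate only at infinitely many $N$. Moreira and Versteegen \cite{MV} proved that in Theorem \ref{t:MRR} each of $B$ and $C$ can attain any sublinear rate infinitely often. They also showed that the two sets may be forced to do so at different scales.

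\begin{theorem}[{\cite[Theorem 1.5 and Remark 4.1]{MV}}]\label{t:MV}
For every rate $H$ there are sets $A$, with $\overline d(A)$ arbitrarily close to $1/2$, such that $B+C\subseteq A$ implies $\min\{B(N),C(N)\}=o(H(N))$.
\end{theorem}

They left open whether $1/2$ is optimal and whether such examples can have positive lower density \cite[Remark 4.1]{MV}. For syndetic $A$ and $H(N)=o(\log N)$ they found a set $B$, with $B(N)\gg H(N)$ infinitely often, such that $B\oplus B$ is covered by two translates of $A$ \cite[Theorem 1.9]{MV}. They asked whether one translate is enough, both for syndetic sets and for sets of positive density \cite[\S9]{MV}.

Our two main results answer these questions and determine the critical densities.

\begin{theorem}\label{main1}
$1)$ Let $A\subseteq\N$, and suppose that $\overline\delta(A)>1/3$ or $\overline d(A)>1/2$. Then there are $c>0$ and sets $B,C\subseteq\N$ such that $B+C\subseteq A$ and
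\begin{equation}\label{f:log}
\min\{B(N),C(N)\}\ge c\log N\quad\text{for infinitely many }N .
\end{equation}

$2)$ Let $H$ be a rate and $\eps>0$. There is a set $A\subseteq \N$ of natural density greater than $1/3-\eps$, and also one of upper density $1/2$, such that for all $B,C\subseteq\N$
\begin{equation}\label{f:slow1}
B+C\subseteq A\ \Longrightarrow\ \min\{B(N),C(N)\}\le H(N)\ \text{ for all large }N .
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
$1)$ Let $A\subseteq\N$, and suppose that $\overline\delta(A)>1/2$ or $\overline d(A)>2/3$. Then there are $t\in\{0,1\}$ and $B\subseteq\N$ such that $B+B+t\subseteq A$ and
\begin{equation}\label{f:logc}
B(N)\ge(\log N)^{c_0}\quad\text{for infinitely many }N,
\end{equation}
where $c_0>0$ is an absolute constant.

$2)$ Let $H$ be a rate and $\eps>0$. There is a set $A\subseteq\N$ of natural density greater than $1/2-\eps$, one of upper density $2/3$, and a syndetic one, such that for all $B\subseteq\N$ and $t\in\Z$
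\begin{equation}\label{f:slow2}
B\oplus B+t\subseteq A\ \Longrightarrow\ B(N)\le H(N)\ \text{ for all large }N .
\end{equation}
\end{theorem}

Thus a rate can be guaranteed above the following values and cannot be guaranteed below them.
\[
\begin{array}{c|c|c}
 & \text{lower, natural or logarithmic density} & \text{upper density}\\ \hline
B+C & 1/3 & 1/2\\
B\oplus B+t & 1/2 & 2/3
\end{array}
\]

\begin{note}
The order $\log N$ in (\ref{f:log}) is best possible. Random constructions give sets of any lower density less than one in which every sumset has $\min\{B(N),C(N)\}=O(\log N)$; see the discussion after Theorem 1.8 in \cite{MV}.
\end{note}

Let us describe the proofs. In \S2 we pass to a limit along a sequence of scales and separate the almost periodic part of $A$, as is done in \cite{MRR,Ho}. We then define a number $J$. It counts the pairs $(b,c)$ of comparable size with $b+c\in A$, weighted by how well $b$ and $c$ fit with similar numbers at much larger scales. If $J>0$, a count of rectangles lets us add about $\log N$ elements to both summands at once, and then repeat this step (\S3).

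The almost periodic part of $A$ splits into layers, each invariant under the shift by one. If $J=0$, almost every layer is essentially sum--free. Shift invariance excludes examples such as the odd numbers, and Mann's theorem then gives the constant $1/3$ (\S4). Sumsets $B+B+t$ are treated in \S5 and the examples are constructed in \S6. In \S7 we choose the scales and finish the proofs.

\section{On limit systems.}

In \S\S2--5 we fix $A\subseteq\N$ and an infinite set of scales $\cN\subseteq\N$. Limits in $N$ are taken along $\cN$ unless stated otherwise, and limits of measures are weak limits. By compactness we may thin out $\cN$ so that all the limits below exist. We write $[N]=\{1,\dots,N\}$ and $\T=\mathbf R/\Z$.

Let $X=\{0,1\}^\Z$, $(Tx)(n)=x(n+1)$ and $f(x)=x(0)$. Let $a\in X$ be the indicator function of $A$. The measure
\[
\mu=\lim\frac1N\sum_{n\le N}\delta_{T^na}
\]
is $T$--invariant. It need not be ergodic. For a function $h$ we write $Th=h\circ T$.

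We use the Koopman--von Neumann decomposition (see \cite[Chapter 16]{EFHN}). Let $\f$ be the projection of $f$ onto the closed span of the eigenfunctions of $T$ in $L^2(\mu)$, and let $\psi=f-\f$. This projection is a conditional expectation, so $0\le\f\le1$. The spectral measure of $\psi$ has no atoms, so
\[
\eps_N:=\Big(\frac1N\sum_{|k|<N}|\langle T^k\psi,\psi\rangle|\Big)^{1/2}\to0
\]
as $N\to\infty$ through all natural numbers.

Write $\f=\sum_{\theta\in\Theta}\f^\theta$, where $\Theta\subseteq\T$ is countable and $T\f^\theta=e^{2\pi i\theta}\f^\theta$. Let $G$ be the closed subgroup of $\T^\Theta$ generated by $\a=(\theta)_{\theta\in\Theta}$, with its Haar probability measure. The sequence $n\a$ is equidistributed in $G$. For $z\in G$ put
\[
\f_z=\sum_\theta e^{2\pi iz_\theta}\f^\theta .
\]
The map $z\mapsto\f_z$ is uniformly continuous from $G$ to $L^2(\mu)$, and
\begin{equation}\label{f:phi}
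\f_{n\a}=T^n\f,\qquad T\f_z=\f_{z+\a},\qquad 0\le\f_z\le1,\qquad\int_G\f_z\,dz=\f^0 .
\end{equation}
Here $\f^0$ is the projection of $f$ onto the $T$--invariant functions. We fix a Borel function $(z,x)\mapsto\f_z(x)\in[0,1]$ which represents $\f_z$ for every $z$. It can be obtained as the upper limit of step approximations to $z\mapsto\f_z$ with uniform errors $2^{-k}$.

\begin{lemma}\label{l:wm}
For all $N\in\N$, $t\in\Z$ and $g:[N]\to[-1,1]$ we have
\[
\int\Big|\frac1N\sum_{n\le N}g(n)\big(x(n+t)-\f_{(n+t)\a}(x)\big)\Big|\,d\mu(x)\le\eps_N .
\]
\end{lemma}

\begin{proof}
The function under the modulus is $N^{-1}\sum_n g(n)T^{n+t}\psi$. The square of its $L^2$ norm is at most $N^{-2}\sum_{n,n'}|\langle T^{n-n'}\psi,\psi\rangle|\le\eps_N^2$.
\end{proof}

Let $Y=X\times G$, $S(x,z)=(Tx,z+\a)$ and $\bar n=(T^na,n\a)\in Y$. Points of $Y$ are written $y=(x,z)$, $y'=(x',z')$, $y_i=(x_i,z_i)$, and we regard $f$ as a function on $Y$. For a finite set $P\subseteq\Z$ put
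\[
U(P)=\{(x,z)\in Y:\ x(n)=1\text{ for all }n\in P\}.
\]
This set is open and closed, and $\bar n\in U(P)$ if and only if $n+P\subseteq A$.

For $s\in[0,1]$ put
\[
m_s=\lim\frac1N\sum_{n\le sN}\delta_{\bar n},\qquad m=m_1,\qquad
F_A(s)=\lim\frac{A(sN)}N=\int f\,dm_s .
\]
It is enough to arrange convergence for rational $s$. The measures $m_s\le m$ are $S$--invariant, and the marginals of $m$ are $\mu$ and Haar measure. We call a Borel subset of $Y$ \emph{regular} if its boundary is $m$--null. The regular sets form an algebra which generates the Borel $\sigma$--algebra.

On $Y^3$ we consider the measure
\[
\lambda=\lim\frac1{N^2}\sum_{b,c\ge1,\ b+c\le N}\delta_{(\bar b,\ \bar c,\ \overline{b+c})} .
\]
It is invariant under $S\times\mathrm{id}\times S$, and $z_3=z_1+z_2$ on its support. Each of its three marginals is at most $m$, and its projection to $(y_1,y_2)$ is at most $m\times m$. Hence the projection of $f(y_3)\lambda$ to $(y_1,y_2)$ has the form
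\begin{equation}\label{f:omega}
\lim\frac1{N^2}\sum_{b,c\ge1,\ b+c\in A\cap[N]}\delta_{(\bar b,\bar c)}=\omega\cdot(m\times m),\qquad0\le\omega\le1 .
\end{equation}
Finally, put
\[
K(y,y')=\f_z(x'),\qquad
J=\iint\omega(y,y')K(y,y')K(y',y)\,dm(y)\,dm(y') .
\]

For $u\in G$ we call the function $\Phi_u(y)=\f_{u-z}(x)$ a \emph{layer} of $A$.

\begin{lemma}\label{l:layers}
$1)$ For almost every $u$ we have $\Phi_u\circ S=\Phi_u$ $m$--almost everywhere.

$2)$ $F_A(s)=\int_G\int\Phi_u\,dm_s\,du$ for all $s\in[0,1]$.

$3)$ $J=\int_G\int\Phi_u(y_1)\Phi_u(y_2)\Phi_u(y_3)\,d\lambda\,du$.
\end{lemma}

\begin{proof}
By (\ref{f:phi}) and Fubini's theorem, for $\mu$--almost every $x$ we have $\f_{h-\a}(Tx)=\f_h(x)$ for almost every $h\in G$. Taking $h=u-z$, we get $1)$.

The marginal of $m_s$ on $X$ is $p\mu$, where $p$ is bounded and $T$--invariant. So the right side of $2)$ equals $\int\f^0p\,d\mu=\int fp\,d\mu=F_A(s)$.

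Let us prove $3)$. Put $W_h=\f_{z_1+h}(x_2)\f_{z_2+h}(x_1)$. The projection of $\lambda$ to $(y_1,y_2)$ is at most $m\times m$. Hence $h\mapsto W_h$ is continuous from $G$ to $L^1(\lambda)$, and $\f_{z_2}(T^nx_1)=\f_{z_2+n\a}(x_1)$ holds $\lambda$--almost everywhere. By definition $J=\int f(x_3)W_0\,d\lambda$. The invariance of $\lambda$ gives, for every $n$,
\[
J=\int\f_{n\a}(x_3)W_{n\a}\,d\lambda+\int\big(x_3(n)-\f_{n\a}(x_3)\big)W_{n\a}\,d\lambda .
\]
We average over $n\le N$. Given $\eta>0$, split $G$ into finitely many parts, on each of which $W_h$ is within $\eta$ in $L^1(\lambda)$ of one of its values. Lemma \ref{l:wm}, applied to each part, shows that the average of the second integral has modulus at most $\eta+O_\eta(\eps_N)$. So this average tends to zero. By equidistribution of $n\a$,
\[
J=\int\int_G\f_h(x_3)\,\f_{z_1+h}(x_2)\,\f_{z_2+h}(x_1)\,dh\,d\lambda .
\]
It remains to substitute $h=u-z_1-z_2=u-z_3$.
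\end{proof}

\section{On admissible pairs.}

We need the following form of the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. Suppose that a bipartite graph has edge density at least $\beta>0$, and that both classes have at least $n$ vertices, where $n$ is large in terms of $\beta$. Then it contains a complete bipartite graph with at least $c(\beta)\log n$ vertices in each class, where $c(\beta)>0$.

\begin{proposition}\label{p:pairs}
If $J>0$, then there are $c>0$ and $B,C\subseteq\N$ such that $B+C\subseteq A$ and $(\ref{f:log})$ holds.
\end{proposition}

\begin{proof}
Put $\eta=J/2$ and
\[
D=\{(y,y'):\ \omega(y,y')\ge\eta,\ K(y,y')\ge\eta,\ K(y',y)\ge\eta\}.
\]
The integrand of $J$ is less than $\eta$ outside $D$, so $(m\times m)(D)>0$. We call a pair $(P,Q)$ of finite subsets of $\N$ \emph{admissible} if $P+Q\subseteq A$ and the set $D\cap(U(Q)\times U(P))$ has positive measure. The pair $(\emptyset,\emptyset)$ is admissible.

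Let $(P,Q)$ be admissible. We shall show that for every large $N\in\cN$ there are $P',Q'\subseteq[N]$, each with at least $c\log N$ elements, such that $(P\cup P',Q\cup Q')$ is admissible. Here $c>0$ depends only on $\eta$. Repeating this step with increasing $N$ and taking unions, we obtain $B$ and $C$.

The set $D\cap(U(Q)\times U(P))$ can be approximated in measure by finite disjoint unions of products of regular sets. So there are regular sets $R\subseteq U(Q)$ and $R'\subseteq U(P)$ such that $\rho=m(R)m(R')$ is positive and $D'=D\cap(R\times R')$ has measure at least $\rho/2$. Consider the bipartite graphs
\[
\Gamma_N=\{(b,b')\in[N]^2:\ \bar b\in R,\ \overline{b'}\in R',\ b+b'\in A\cap[N]\},
\]
\[
\Gamma_N(y,y')=\{(b,b')\in\Gamma_N:\ x'(b)=x(b')=1\}.
\]
Let
\[
\sigma_N=\frac1{N^2}\iint_{D'}|\Gamma_N(y,y')|\,dm\,dm
=\iint_{D'}\frac1{N^2}\sum_{(b,b')\in\Gamma_N}x'(b)\,x(b')\,dm\,dm .
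\]
Fixing $y$ and applying Lemma \ref{l:wm} in the variable $x'$, we can replace $x'(b)$ by $\f_{b\a}(x')$ at a cost of at most $\eps_N$. Then, fixing $y'$, we can replace $x(b')$ by $\f_{b'\a}(x)$ at the same cost. Thus
\[
\sigma_N=\frac1{N^2}\sum_{(b,b')\in\Gamma_N}\Psi(\bar b,\overline{b'})+O(\eps_N),
\]
where
\[
\Psi(v,v')=\iint_{D'}K(v,y')K(v',y)\,dm(y)\,dm(y'),\qquad v,v'\in Y .
\]
The function $\Psi$ is continuous and the sets $R$, $R'$ are regular. So (\ref{f:omega}) gives
\[
\lim\sigma_N=\iint_{R\times R'}\omega(v,v')\Psi(v,v')\,dm(v)\,dm(v') .
\]
If the four pairs $(v,v')$, $(v,y')$, $(y,v')$, $(y,y')$ belong to $D'$, then
\[
\omega(v,v')K(v,y')K(v',y)\ge\eta^3 .
\]
By two applications of the Cauchy--Schwarz inequality, the measure of such quadruples is at least $(m\times m)(D')^4/\rho^2\ge\rho^2/16$. Hence $\sigma_N>\eta^3\rho^2/20$ for large $N$.

Since $D'$ has measure at most $\rho$, it has a subset of positive measure on which $|\Gamma_N(y,y')|\ge\eta^3\rho N^2/20$. The vertex classes $\{b\le N:\bar b\in R\}$ and $\{b\le N:\bar b\in R'\}$ have $(m(R)+o(1))N$ and $(m(R')+o(1))N$ elements. So for large $N$ each of these graphs has edge density at least $\eta^3/25$. It therefore contains a product $P'\times Q'$ with $|P'|,|Q'|\ge c\log N$, where $c=c(\eta)>0$. There are finitely many pairs of subsets of $[N]$. Hence one pair $(P',Q')$ serves for all $(y,y')$ in a set $D''\subseteq D'$ of positive measure.

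We have $P'+Q'\subseteq A$ by the definition of $\Gamma_N$. We have $P'+Q\subseteq A$ and $P+Q'\subseteq A$ because $R\subseteq U(Q)$ and $R'\subseteq U(P)$. Finally, $D''\subseteq U(Q\cup Q')\times U(P\cup P')$ by the definition of $\Gamma_N(y,y')$. So the enlarged pair is admissible.
\end{proof}

\section{Degenerate case.}

In this section we study the case $J=0$. A set is \emph{sum--free} if it contains no solution of $n_1+n_2=n_3$. We use two known results.

\begin{theorem}[Green \cite{Gr}]\label{t:Green}
If a subset of $[N]$ contains $o(N^2)$ solutions of $n_1+n_2=n_3$, then it can be made sum--free by deleting $o(N)$ elements.
\end{theorem}

\begin{theorem}[{Mann \cite{Ma}; see \cite[Chapter I]{HR}}]\label{t:Mann}
Let $P,Q$ be sets of non-negative integers, both containing $0$, and let $0<\beta\le1$. If $P(k)+Q(k)\ge\beta k$ for $k=1,\dots,n$, then $(P+Q)(n)\ge\beta n$.
\end{theorem}

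{\L}uczak and Schoen \cite{LS} proved that a sum--free set of upper density greater than $1/3$ lies in a periodic sum--free set. We need a related statement about finite sets.

\begin{lemma}\label{l:sumfree}
Let $E_N\subseteq[N]$, $N\in\cN$, be sum--free sets with $|E_N\setminus(E_N+1)|=o(N)$. Suppose that $E_N(sN)/N\to F(s)$ uniformly in $s\in[0,1]$. Then
\begin{equation}\label{f:F}
F(1)\le\frac12\qquad\text{and}\qquad\limsup_{s\to0}\frac{F(s)}s\le\frac13 .
\end{equation}
\end{lemma}

\begin{proof}
If $n=\max E_N$, then $E_N$ and $n-E_N$ are disjoint subsets of $\{0,\dots,N\}$. This gives the first inequality.

Suppose that the upper limit exceeds some $\gamma\in(1/3,1/2)$. The function $F$ is Lipschitz and $F(0)=0$, so $F'(s_0)>\gamma$ at some point $s_0\in(0,1)$. Choose $r>0$ with $[s_0-2r,s_0+2r]\subseteq(0,1)$ so small that $F(s)-\gamma s$ is greater than its value at $s_0$ on $(s_0,s_0+2r]$, and less than this value on $[s_0-2r,s_0)$.

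Let $E'_N=\{n\in E_N:\ n-1,\,n+1\in E_N\}$. Then $|E_N\setminus E'_N|=o(N)$. Consider the function $E_N'(n)-\gamma n$ of an integer $n$. Let $p$ be a point where it is minimal on $[s_0N,(s_0+2r)N]$, and let $q$ be a point where it is maximal on $[(s_0-2r)N,s_0N]$. By uniform convergence $p/N\to s_0$ and $q/N\to s_0$. So for large $N$ and $1\le k\le rN$ we have
\[
|E'_N\cap(p,p+k]|\ge\gamma k,\qquad|E'_N\cap(q-k,q]|\ge\gamma k .
\]
For $k=1$ this gives $p+1,\,q\in E'_N$, and hence $p,\,q+1\in E_N$. Thus the sets
\[
P=\{k\ge0:\ p+k\in E_N\},\qquad Q=\{k\ge0:\ q+1-k\in E_N\}
\]
contain $0$, and $P(k),Q(k)\ge\gamma k$ for $k\le rN$. By Theorem \ref{t:Mann} we have $(P+Q)(n)\ge2\gamma n$ for $n\le rN$.

The set $P+Q+(p-q-1)$ lies in $E_N-E_N$, which is disjoint from $E_N$. Since $p-q=o(N)$, we obtain $F(s)\le(1-2\gamma)s<s/3$ for $0<s\le r$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:degenerate}
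If $J=0$, then the function $F_A$ satisfies $(\ref{f:F})$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:layers}, for almost every $u$ the set $E=\{\Phi_u>0\}$ is $S$--invariant up to a null set, and $\lambda(E^3)=0$. Fix such a $u$.

For $k\ge1$ choose a regular set $R_k$ with $m(E\triangle R_k)\le1/k$, and put $E_{N,k}=\{n\in[N]:\bar n\in R_k\}$. Let $N\to\infty$ with $k$ fixed. The marginals of $\lambda$ are at most $m$. So the number of solutions of $n_1+n_2=n_3$ in $E_{N,k}$, divided by $N^2$, tends to $\lambda(R_k^3)\le3/k$. Further,
\[
\frac{|E_{N,k}\setminus(E_{N,k}+1)|}N\to m(R_k\setminus SR_k)\le\frac2k,\qquad
\frac{E_{N,k}(sN)}N\to m_s(R_k).
\]
The last convergence is uniform in $s$, and $|m_s(R_k)-m_s(E)|\le1/k$.

Now let $k=k(N)$ tend to infinity sufficiently slowly and apply Theorem \ref{t:Green}. We obtain sets which satisfy the assumptions of Lemma \ref{l:sumfree} with $F(s)=m_s(E)$. Hence (\ref{f:F}) holds for the smaller function $F_u(s)=\int\Phi_u\,dm_s$.

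By Lemma \ref{l:layers} we have $F_A=\int_GF_u\,du$. The first inequality for $F_A$ follows at once. Since $F_u(s)/s\le1$, the second follows from Fatou's lemma.
\end{proof}

\section{On sumsets $B+B+t$.}

Here the K\H{o}v\'ari--S\'os--Tur\'an theorem is replaced by a bound for so--called $k$--configurations.

\begin{theorem}[Beker \cite{Be}]\label{t:Beker}
There is an absolute constant $C_0$ with the following property. Let $k\ge2$, $0<\beta\le1$ and $N\ge\exp\big((k\log(2/\beta))^{C_0}\big)$. Then every subset of $[N]$ with at least $\beta N$ elements contains distinct numbers $b_1,\dots,b_k$ together with all the numbers $(b_i+b_j)/2$.
\end{theorem}

We put $c_0=1/(2C_0)$.

\begin{proposition}\label{p:BB}
Let $d_1=\lim A(N)/N$ and $d_2=\lim A(2N)/(2N)$. If $d_1+d_2>1$, then there are $t\in\{0,1\}$ and $B\subseteq\N$ such that $B+B+t\subseteq A$ and $(\ref{f:logc})$ holds.
\end{proposition}

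\begin{proof}
For $t=0,1$ define $g_t:Y\to[0,1]$ by
\[
\lim\frac1N\sum_{n\le N,\ 2n+t\in A}\delta_{\bar n}=g_t\,m .
\]
Then $\int(g_0+g_1)\,dm=2d_2$. Let $O_1\supseteq O_2\supseteq\dots$ be a base of neighbourhoods of zero in $G$, and let $\mathbf E_k$ denote the Haar average over $h\in O_k$. Passing to a subsequence of the $O_k$, we may assume that for $t=0,1$ the functions $y\mapsto\mathbf E_k\f_{z+h+t\a}(x)$ converge weakly in $L^2(m)$ to a function $\Delta_t:Y\to[0,1]$.

The function
\[
\chi_k(u)=\int\mathbf E_k\f_{z+h+u}(x)\,dm(y)
\]
is continuous on $G$, because translation is continuous in $L^1(G)$. Its integral over $G$ is $\int\f^0d\mu=d_1$. By (\ref{f:phi}) and the $S$--invariance of $m$ we have $\chi_k(u+2\a)=\chi_k(u)$. Equidistribution of $n\a$ now gives $\chi_k(0)+\chi_k(\a)=2d_1$. Hence $\int(\Delta_0+\Delta_1)\,dm=2d_1$.

It follows that $\int(g_t+\Delta_t)\,dm>1$ for some $t\in\{0,1\}$, which we fix. Since $g_t\Delta_t\ge g_t+\Delta_t-1$, we get $\int g_t\Delta_t\,dm>0$.

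We call a finite set $P\subseteq\N$ \emph{admissible} if $P+P+t\subseteq A$ and the function
\[
w=g_t\,\Delta_t\,1_{U(P+t)}
\]
has positive integral. The empty set is admissible. As in \S3, it suffices to extend an admissible set $P$, for every large $N\in\cN$, by a set $P'\subseteq[N]$ with $|P'|\ge(\log N)^{c_0}$.

Let $w^*$ be the density of the projection of $wm$ to $G$. We claim that
\[
2\beta:=\int w(y)\int_Gw^*(u)\f_{u+t\a}(x)\,du\,dm(y)>0 .
\]
Indeed, otherwise $\int w(y)\,\mathbf E_k\big[w^*(z+h)\f_{z+h+t\a}(x)\big]\,dm=0$ for all $k$. Replacing $w^*(z+h)$ by $w^*(z)$ changes this integral by at most
\[
\sup_{h\in O_k}\|w^*(\cdot+h)-w^*\|_{L^1(G)},
\]
which tends to zero. So $\int w(y)w^*(z)\Delta_t(y)\,dm=0$. This is impossible, since $w^*(z)$ and $\Delta_t$ are positive almost everywhere on $\{w>0\}$.

Consider the sets
\[
L_N(y)=\{n\in[N]:\ 2n+t\in A,\ \ \bar n\in U(P+t),\ \ x(n+t)=1\}.
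\]
Using Lemma \ref{l:wm}, the definition of $g_t$ and the inequality $g_t1_{U(P+t)}\ge w$, we get
\[
\lim\int w(y)\frac{|L_N(y)|}N\,dm(y)
=\int_{U(P+t)}g_t(y')\int w(y)\f_{z'+t\a}(x)\,dm(y)\,dm(y')\ge2\beta .
\]
So for large $N$ we have $|L_N(y)|\ge\beta N$ on a subset of $\{w>0\}$ of positive measure. By Theorem \ref{t:Beker}, each such $L_N(y)$ contains a set $P'$ of at least $(\log N)^{c_0}$ numbers together with all their midpoints. One set $P'$ serves for a set of points $y$ of positive measure.

These points lie in $\{w>0\}\cap U(P'+t)$, so the integral condition holds for $P\cup P'$. For $b,b'\in P'$ the number $n=(b+b')/2$ lies in $L_N(y)$, and so $b+b'+t=2n+t\in A$. Also $P'+P+t\subseteq A$, since $\bar b\in U(P+t)$ for $b\in P'$. Thus $P\cup P'$ is admissible.
\end{proof}

\section{On sets with slowly growing summands.}

Fix a rate $H$. Decreasing it if necessary, we may assume that it is non-decreasing for large arguments.

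The first two examples are unions of intervals. The first is a small modification of the set in Theorem \ref{t:MV}. The second consists of widely separated pieces of a set used by Kousek and Radi\'c \cite{KR}.

\begin{lemma}\label{l:upper}
There is a set of upper density $1/2$ satisfying $(\ref{f:slow1})$, and a set of upper density $2/3$ satisfying $(\ref{f:slow2})$.
\end{lemma}

\begin{proof}
Choose integers $N_j$ with $N_{j+1}\ge5jN_j$ and $H(N_{j+1}/2)\ge2N_j$. Let $A$ consist of the integers in the intervals $[N_j,(2-1/j)N_j]$. Then $\overline d(A)=1/2$.

Let $B+C\subseteq A$, and fix $b_0\in B$ and $c_0\in C$. If $j$ is large, the $j$th interval cannot contain both a number $b+c_0$ and a number $b_0+c$ with $b\in B$, $c\in C$. Otherwise $b+c$ would lie in $[2N_j-b_0-c_0,4N_j]$, which is disjoint from $A$. So for $N_j/2\le N<N_{j+1}/2$ one of the numbers $B(N)$, $C(N)$ is at most $2N_{j-1}\le H(N)$.

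For the second set choose $N_j$ with $N_{j+1}\ge4^{j+2}N_j$ and $H(N_j/2)\ge2(j+1)^2$. Let $A$ consist of the integers in the intervals $[L,(2-1/j)L]$, where $L=4^iN_j$ and $0\le i\le j$. Summing a geometric series, we get $\overline d(A)=2/3$.

Let $B\oplus B+t\subseteq A$ and fix $b_0\in B$. Suppose that $b,b'\in B\setminus\{b_0\}$ are distinct, and that $b+b_0+t$ and $b'+b_0+t$ lie in the same interval. If $j$ is large, then $b+b'+t$ lies in the gap $((2-1/j)L,4L)$, which is impossible. So for $N_j\le2N<N_{j+1}$ we have $B(N)\le(j+1)^2+O(1)$. This is at most $H(N)$ for large $N$.
\end{proof}

To obtain a natural density we glue together periodic sets with growing periods, as in the proof of \cite[Theorem 1.3]{MV}. A change of period has to be protected by a very long gap. We make this change in one residue class at a time, so that the gaps cost little density.

\begin{proposition}\label{p:natural}
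For every $\eps>0$ there is a set of natural density greater than $1/3-\eps$ satisfying $(\ref{f:slow1})$, and a set of natural density greater than $1/2-\eps$ satisfying $(\ref{f:slow2})$.
\end{proposition}

\begin{proof}
Let $M$ be a large integer, and let $\Lambda\subseteq\T$ be a finite union of closed arcs, of measure $|\Lambda|$. Put $q_i=Mi+1$ and $Q_j=Mq_0q_1\cdots q_{j+1}$. Let $N_0=1$, and choose integers $N_j\ge3N_{j-1}$ with $H(N_j)\ge N_{j-1}+Q_j$. Put $I_j=[N_j,N_{j+1})$.

Let $n\in I_j$, and let $r\in\{0,\dots,M-1\}$ be the residue of $n$ modulo $M$. Write $j+r=Mi+\ell$ with $0\le\ell<M$. We put $n$ in $A$ if and only if
\[
\ell\ge2\qquad\text{and}\qquad n/q_i\in\Lambda\pmod 1 .
\]
For each $j$, exactly $M-2$ residues $r$ have $\ell\ge2$. On the part of $I_j$ in such a class, $A$ has period $Mq_i=O(j)$. Its relative density there is $|\Lambda|+O(1/q_i)$, because $q_i$ is coprime to $M$. Since $N_j\ge3^j$, the set $A$ has natural density $(1-2/M)|\Lambda|$.

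For fixed $r$, two indices $j$ with $\ell\ge2$ and different values of $i$ differ by at least $3$. This gives the following property.

\smallskip
$(*)$ \emph{For each $j\ge 1$ and each residue class modulo $M$ there is a divisor $q$ of $Q_j$ such that $n/q\in\Lambda$ for all $n\in A\cap(I_{j-1}\cup I_j\cup I_{j+1})$ in this class. Moreover, $q\to\infty$ as $j\to\infty$.}
\smallskip

Let $\eta>0$ be small. For the first set take $\Lambda=[1/3+\eta,2/3-\eta]$. Then $\Lambda+\Lambda-\Lambda=[3\eta,1-3\eta]$.

Suppose that $B+C\subseteq A$ and $\min\{B(N),C(N)\}>H(N)$ for infinitely many $N$. Then for infinitely many $j$ there are $b_j\in B$ and $c_j\in C$ in $I_{j-1}\cup I_j$. Passing to an infinite subset of these indices, we may assume that the residues of $b_j$ and $c_j$ modulo $M$ do not depend on $j$. Fix one such pair $(b,c)$ and take a large $j$. Property $(*)$ applies to the three numbers $b_j+c$, $b+c_j$ and $b_j+c_j$. Hence
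\[
\frac{b+c}q=\frac{b_j+c}q+\frac{b+c_j}q-\frac{b_j+c_j}q\in[3\eta,1-3\eta]\pmod1 .
\]
This is false for large $q$. So (\ref{f:slow1}) holds.

For the second set we need $\Lambda$ with $|\Lambda|\ge1/2-\eta$ such that $2\xi\notin\Lambda$ for all $\xi\in\Lambda$. It comes from the usual Rokhlin tower construction. Let $\tau(\xi)$ be the least $i\ge0$ with $2^i\xi\in[0,\eta)\pmod 1$. It is finite almost everywhere, since the doubling map is ergodic. Let $\Omega$ be the set where $\tau$ is odd. If $\tau(\xi)\ge1$, then $\tau(2\xi)=\tau(\xi)-1$. So doubling maps $\Omega$ into its complement, and it maps the set where $\tau$ is even and positive into $\Omega$. Doubling preserves measure, and so $|\Omega|\ge(1-\eta)/2$. The set $\Omega$ is a countable union of arcs, and therefore it contains a suitable $\Lambda$.

Suppose that $B\oplus B+t\subseteq A$ and $B(N)>H(N)$ for infinitely many $N$. Then for infinitely many $j$ there are distinct $b_j,b'_j\in B\cap(I_{j-1}\cup I_j)$ which are congruent modulo $Q_j$. We may assume that the residue of $b_j$ modulo $M$ does not depend on $j$. Fix one of these numbers $b>|t|$ and take a large $j$. By $(*)$ the points
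\[
\xi=\frac{b_j+b+t}q,\qquad\xi'=\frac{b_j+b'_j+t}q
\]
lie in $\Lambda$. Since $q$ divides $b_j-b'_j$, we have $2\xi-\xi'=(2b+t)/q$ in $\T$. This tends to zero as $j\to\infty$. But the compact sets $\{2\xi:\xi\in\Lambda\}$ and $\Lambda$ are disjoint, and we have a contradiction. So (\ref{f:slow2}) holds.
\end{proof}

We turn to syndetic sets. The next colouring separates a residue from its double by a logarithmic scale, a device which goes back to Hindman \cite{Hi}. This does not work for bounded residues, and they are handled by a recursive colour.

\begin{proposition}\label{p:colour}
There is a colouring of $\N$ with $40$ colours such that, whenever $B\oplus B+t$ lies in one colour class, we have $B(N)\le H(N)$ for all large $N$.
\end{proposition}

\begin{proof}
For an integer $u\in(-j/2,j/2]$ we define a symbol $\kappa_j(u)$ with ten possible values. One value is used for $u=0$ and another for $|u|>2j/5$. In the remaining cases $\kappa_j(u)$ consists of the sign of $u$ and the residue of $\lfloor\log_{3/2}|u|\rfloor$ modulo $4$. We claim that for integers $u,v\in(-j/2,j/2]$ and $|s|<j/10$
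\begin{equation}\label{f:kappa}
v\equiv2u-s\pmod j,\quad\kappa_j(u)=\kappa_j(v)\quad\Longrightarrow\quad|u|\le2|s| .
\end{equation}
Indeed, suppose that the congruence holds and $|u|>2|s|$. If $|u|>2j/5$, then $|v|<j/5+|s|<2j/5$. Otherwise $u'=2u-s$ has the sign of $u$, and $\frac32|u|<|u'|<\frac52|u|\le j$. If $v=u'$, the integer parts of the two logarithms differ by $1$, $2$ or $3$. If $v\ne u'$, then $v=u'\pm j$ has the opposite sign. In all cases $\kappa_j(u)\ne\kappa_j(v)$.

Let $N_1=1$, and choose integers $N_j\ge3N_{j-1}$ with $H(N_j)\ge4j^2$ for $j\ge2$. Put $I_j=[N_j,N_{j+1})$. For $n\in I_j$ let $r(n)$ be the residue of $n$ modulo $j$ in $(-j/2,j/2]$. Since $r(n)<n$, we can define
\[
\gamma(n)=0\quad(n\le0),\qquad\gamma(n)=\gamma(r(n))+1\quad(n\ge1).
\]
The colour of $n\in I_j$ is the triple
\[
\big(j\bmod2,\ \ \kappa_j(r(n)),\ \ \gamma(n)\bmod2\big).
\]

Suppose that $B\oplus B+t$ is monochromatic and $B(N)>H(N)$ for infinitely many $N$. Then $|B\cap I_j|>3j$ for infinitely many $j$. For each such $j$ there are distinct $b_j,b_j'\in B\cap[N_j+j,N_{j+1}-j)$ with $r(b_j)=r(b'_j)$. Denote this residue by $z_j$.

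Fix $b_0\in B$ and put $s=2b_0+t$. For large $j$ we have $b_j+b_0+t\in I_j$ and $b_j+b'_j+t\in I_j\cup I_{j+1}$. By the first component of the colour, both numbers lie in $I_j$. Their residues $u$ and $v$ satisfy
\[
u\equiv z_j+b_0+t,\qquad v\equiv2z_j+t\equiv2u-s\pmod j .
\]
By the second component and (\ref{f:kappa}), the numbers $z_j$ are bounded. So we may pass to an infinite set of indices on which $z_j=z$ is constant.

Fix a large index $j$ in this set and put $n=b_j+z+t$. Both $n$ and $b_j+b'_j+t$ lie in $I_j$, and they are congruent modulo $j$. Hence
\[
\gamma(b_j+b'_j+t)=\gamma(n).
\]
Now take an index $k$ in the same set with $k>2n$ and $k>b_j+|t|$. Then $b_k+b_j+t\in I_k$ and $r(b_k+b_j+t)=n$. Hence
\[
\gamma(b_k+b_j+t)=\gamma(n)+1 .
\]
These two elements of $B\oplus B+t$ have different colours, a contradiction.
\end{proof}

\begin{corollary}\label{c:syndetic}
There is a syndetic set satisfying $(\ref{f:slow2})$.
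\end{corollary}

\begin{proof}
Let $\chi:\N\to\{0,\dots,39\}$ be the colouring of Proposition \ref{p:colour} for the rate $H/40$. Put $A=\{40n+\chi(n):n\in\N\}$. The gaps of $A$ are less than $80$.

Let $B\oplus B+t\subseteq A$. For $-39\le r\le0$ put $B_r=\{n\in\N:40n+r\in B\}$, and write $2r+t=40t_r+\ell_r$ with $0\le\ell_r<40$. Then $\chi$ equals $\ell_r$ on $B_r\oplus B_r+t_r$. So $B(N)\le\sum_rB_r(N)\le H(N)$ for large $N$.
\end{proof}

\section{Proof of main results.}

The second parts of Theorems \ref{main1} and \ref{main2} are contained in Lemma \ref{l:upper}, Proposition \ref{p:natural} and Corollary \ref{c:syndetic}. For the first parts it remains to choose the set of scales $\cN$.

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{p:pairs} and \ref{p:degenerate}, it suffices to find $\cN$ for which $F_A$ violates (\ref{f:F}). If $\overline d(A)>1/2$, we take scales along which $A(N)/N\to\overline d(A)$. Then $F_A(1)>1/2$.

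Suppose that $\overline\delta(A)>\gamma>1/3$. The sequence
\[
\sum_{n\in A,\ n\le N}\frac1n-\gamma\log N
\]
is unbounded from above. Let $\cN$ consist of those $N$ at which it exceeds all its previous values. For fixed $s\in(0,1)$ and large $N\in\cN$ we then have
\[
\sum_{n\in A,\ sN<n\le N}\frac1n\ge\gamma\log\frac1s .
\]
Summing by parts and passing to the limit, we obtain
\[
1+\int_s^1\frac{F_A(u)}{u^2}\,du\ge\gamma\log\frac1s .
\]
Letting $s\to0$, we see that $\limsup_{u\to0}F_A(u)/u\ge\gamma>1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put
\[
\sigma(N)=\frac{A(N)}N+\frac{A(2N)}{2N}.
\]
By Proposition \ref{p:BB}, it suffices to show that $\limsup\sigma(N)>1$, where $N$ runs through all natural numbers. Since $A(N)\ge A(2N)-N$, we have $\limsup\sigma(N)\ge3\overline d(A)-1$. Changing the order of summation, we also get
\[
\sum_{n\le N}\frac{\sigma(n)}n=2\sum_{n\in A,\ n\le N}\frac1n+O(1).
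\]
Hence $\limsup\sigma(N)\ge2\overline\delta(A)$. Under either assumption of the theorem, one of these two bounds exceeds $1$.
\end{proof}

\begin{note}
We have not treated sets whose lower density is exactly $1/3$ in Theorem \ref{main1} or exactly $1/2$ in Theorem \ref{main2}. We also do not know whether $(\log N)^{c_0}$ in (\ref{f:logc}) can be replaced by $c\log N$. The only source of this loss is Theorem \ref{t:Beker}.
\end{note}

\end{document}
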